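\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\band}{\mathsf{band}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\calL}{\mathcal L}
\newcommand{\CMILS}{\textsf{CMILS}}
\setlist{itemsep=1pt,topsep=3pt}

\title{Approximation Schemes for Capacitated Multi-Item Lot-Sizing\\ with Uniform Capacities or Uniform Ordering Costs via Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the capacitated multi-item lot-sizing (\CMILS) problem, an order in period $s$ costs $K_s$ and supplies at most $C_s$ units, shared among all items. Every demand must be met on time, and the objective is the total ordering and holding cost. The problem is strongly NP-hard even if all capacities are equal. Levi, Lodi and Sviridenko (2008) gave a $2$-approximation for that case, and Li (2017) gave a $10$-approximation for general capacities.

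We prove that local search with swaps of constant size is a polynomial-time approximation scheme when the capacities are uniform and the ordering costs are arbitrary. It is also one when the ordering costs are uniform and the capacities are arbitrary. In both cases, ``uniform'' can be relaxed to ``within a constant factor''. The holding costs are arbitrary monotone functions, and no capacity is violated. This settles the approximability of the problem of Levi et al.

The main step splits the difference between two solutions into feasible swaps of constant size, even though demand may move between them over distances of every scale. We do so by passing one small stock of free capacity from short reassignment paths to longer ones.
\end{abstract}

\section{Introduction}

Lot-sizing asks when to order, and how much, so that a known sequence of demands is met at least cost. It has been a basic model of inventory theory since the work of Wagner and Whitin \cite{WW58}. Without capacities it is solved by dynamic programming. When several items share the limited capacity of each order, the items compete for the periods close to their deadlines, and the problem becomes strongly NP-hard \cite{LLS08}.

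Two LP-rounding algorithms handle this problem with general holding costs. Levi, Lodi and Sviridenko \cite{LLS08} obtained the ratio $2$ for uniform capacities. Li \cite{Li17} introduced stronger covering inequalities and obtained the ratio $10$ for arbitrary capacities. These results leave open whether a constant-factor loss is needed at all.

We show that it is not needed, as long as the capacities or the ordering costs vary by a bounded factor. This covers the setting of \cite{LLS08}. It also covers a fixed setup cost with capacities that change arbitrarily over time. The algorithm is plain local search.

\paragraph{Problem Definition}
We use the model of \cite{Li17}. There are $T$ periods and $N$ items. Item $i$ has a demand $d_i>0$, a deadline $r_i\in[T]$, and a non-increasing function $h_i:[r_i]\to\mathbb R_{\ge0}$. The value $h_i(s)$ is the holding cost of one unit ordered in period $s$. An item with demands in several periods is represented by several items. Period $s$ has an ordering cost $K_s>0$ and a capacity $C_s>0$.

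An \emph{assignment} for a set $S\subseteq[T]$ of \emph{open} periods is a vector $x\ge0$ such that $\sum_{s\le r_i}x_{s,i}=d_i$ for every $i$, and such that the \emph{load} $\sum_i x_{s,i}$ is at most $C_s$ for $s\in S$ and zero otherwise. The set $S$ is \emph{feasible} if it has an assignment. We want to minimize
\[
\cost(S):=\sum_{s\in S}K_s+\min_x\sum_{i}\sum_{s\le r_i}h_i(s)x_{s,i},
\]
where the inner minimum is a transportation problem. The \emph{spread} of an instance is
\[
\min\Big\{\max_{s,s'}\frac{C_s}{C_{s'}},\ \max_{s,s'}\frac{K_s}{K_{s'}}\Big\}.
\]

\paragraph{Known Results}
For a single item, the problem is polynomial with uniform capacities and weakly NP-hard in general \cite{FLR80}, and it has an FPTAS \cite{HW01}. For many items, exact algorithms and approximation schemes are known when the holding costs are restricted. Examples are a constant number of item types \cite{AT05}, items that can be ranked by holding cost \cite{ATW09,ELR08}, and the Monge property \cite{PW20}. For general holding costs, the best published ratios that we know of are $2$ for uniform capacities \cite{LLS08} and $10$ otherwise \cite{Li17}, even with uniform ordering costs.

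Local search gives constant ratios for metric capacitated facility location \cite{KPR00,CW05,PTW01}. With uniform opening costs, multiple swaps give the ratio $3+\eps$ \cite{FW26}. Holding costs are not metric, so these results do not apply to \CMILS. Local search also gives approximation schemes for many uncapacitated geometric problems, through separator theorems \cite{MR10,CH12,CKM19,FRS19}.

\subsection{Our Results and Techniques}

The \emph{$k$-swap algorithm} starts from $S=[T]$. As long as some feasible $S'$ with $|S\triangle S'|\le k$ has $\cost(S')<(1-\frac{\eps}{3T})\cost(S)$, it replaces $S$ by $S'$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/4]$ and $\rho\ge1$ there is a constant $k$ with the following property. On every feasible \CMILS{} instance of spread at most $\rho$, the $k$-swap algorithm runs in polynomial time and returns a solution of cost at most $1+6\eps$ times the optimum.
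\end{theorem}

\begin{corollary}
\CMILS{} has a PTAS for uniform capacities and arbitrary ordering costs. It also has a PTAS for uniform ordering costs and arbitrary capacities.
\end{corollary}

The uniform-capacity problem has no FPTAS unless $\mathrm P=\mathrm{NP}$, because it is strongly NP-hard \cite{LLS08}.

We do not obtain a PTAS when capacities and ordering costs both vary by unbounded factors. There the $k$-swap algorithm can fail. Take one item with demand $n$ and no holding cost, $n$ periods of capacity $1$ and cost $1$, and one period of capacity $n$ and cost $n^2$. The last period alone is a local optimum for every $k\le n$, and it costs $n$ times the optimum. We also note that our constant $k$ is very large.

We now outline the proof. As in \cite{KPR00,CW05,PTW01}, we decompose the difference between a local optimum and a global optimum into paths. Each path moves load, through a chain of reassignments, from a period to be closed to a period to be opened. A separator argument would split these periods into small groups with few paths between groups. Here that is impossible. The paths may form an expander with equal weight on each of $\log T$ length scales, and uncrossing them can raise the holding cost.

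We therefore let most paths run between different swaps. By monotonicity, a path can be cut at any period that it passes, at no extra holding cost. The first part needs free capacity at the cut. The second part \emph{releases} the same amount of capacity, at a period between the left end of the path and the cut. So cutting moves free capacity but does not consume it. We create a small stock of free capacity, and we use the same stock for short paths, then for longer ones, and so on. A stopping-time argument shows that a typical location sees only a constant number of such rounds. Each round needs only a constant number of linear inequalities, and the Steinitz lemma satisfies these with groups of constant size.

This argument treats all parts of the time line as equally important. Two reductions remove that assumption, one for arbitrary ordering costs and one for arbitrary capacities.

We use several standard tools: shifting \cite{Bak94}, randomly shifted dissections \cite{Aro98}, linear grouping \cite{FL81}, and stopping times in the style of Calder\'on--Zygmund and Whitney. Our use of the Steinitz lemma is similar to its use for block-structured integer programs \cite{EHK18}.

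\section{Preliminaries}

\paragraph{Notations}
We write $K(S):=\sum_{s\in S}K_s$. The \emph{span} of a set of periods is the smallest interval containing it. Throughout the analysis, $L$ and $O$ are two feasible sets with optimal assignments $x$ and $x^*$. We put $A:=L\setminus O$ and $B:=O\setminus L$, and call the periods in $A\cup B$ \emph{elements}.

\paragraph{Paths and Cuts}
For each item $i$, match the surplus of $x_{\cdot,i}$ over $x^*_{\cdot,i}$ with the surplus of $x^*_{\cdot,i}$ over $x_{\cdot,i}$. This gives \emph{hops} $(i,u,v)$. Each moves some amount of item $i$ from period $u$ to period $v$, at unit cost $h_i(v)-h_i(u)$. Together the hops turn $x$ into $x^*$, and the hops $(i,u,\cdot)$ have total amount at most $x_{u,i}$.

Decompose this flow into cycles and simple paths, where each path leads from a period whose load decreases to a period whose load increases. All inner vertices lie in $L\cap O$. The paths starting at $a\in A$ carry the whole load of $a$. The paths ending at $b\in B$ carry at most $C_b$. A \emph{link} is a path from $A$ to $B$. We freely split a path into parallel copies with smaller amounts. The \emph{extent} of a path $\pi$ is the span of its vertices, and $\lambda(\pi)$ is its leftmost vertex.

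\begin{lemma}\label{lem:cut}
Let $p$ be a period in the extent of a path $\pi$. There are a \emph{head}, from the start of $\pi$ to $p$, and a \emph{tail}, from a vertex $l\in[\lambda(\pi),p]$ of $\pi$ to the end of $\pi$, that together cost no more than $\pi$. Each of them is obtained from $\pi$ by deleting hops and changing the destination of at most one hop.
\end{lemma}
\begin{proof}
If $p$ is a vertex of $\pi$, split $\pi$ there. Otherwise $p$ lies strictly between the ends of a hop $(i,u,v)$, so $p<r_i$. The head consists of the earlier hops, followed by $(i,u,p)$. If $v<p$, the tail consists of the later hops, $l=v$, and we use $h_i(p)\le h_i(v)$. If $u<p$, the tail consists of $(i,u,v)$ and the later hops, $l=u$, and we use $h_i(p)\le h_i(u)$.
\end{proof}

We call $p$ the \emph{stop}. Running the tail \emph{releases} capacity at $l$, equal to the amount of the path.

\paragraph{Plans}
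A \emph{swap} $g$ closes a set $A_g\subseteq A$ and opens a set $B_g\subseteq B$. Its size is $|A_g|+|B_g|$. A \emph{plan} is a family of at most $3T$ swaps such that the sets $A_g$ are disjoint and the sets $B_g$ cover $B$. In a plan, each path or cycle is run whole in one swap, or else it is cut and its head and tail are run in two different swaps. The plan is \emph{valid} if, for every $g$, applying to $x$ everything that is run in $g$ gives an assignment for $L_g:=(L\setminus A_g)\cup B_g$. No hop is used twice in one swap, so only the loads need checking. The \emph{waste} of the plan is
\[
K\Big(A\setminus\bigcup_g A_g\Big)+\sum_gK(B_g)-K(B).
\]
By Lemma~\ref{lem:cut}, every valid plan satisfies
\begin{equation}\label{eq:plan}
\sum_g\big(\cost(L_g)-\cost(L)\big)\le\cost(O)-\cost(L)+\text{waste}.
\end{equation}

\begin{theorem}[\bf Main Theorem for Plans]\label{thm:plan}
For every $\eps>0$ and $\rho\ge1$ there is a constant $k$ with the following property. In an instance of spread at most $\rho$, any two feasible sets have a valid plan with swaps of size at most $k$ and waste at most $\eps K(A\cup B)$.
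\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the output and let $O$ be optimal. Each term on the left of \eqref{eq:plan} is at least $-\frac{\eps}{3T}\cost(L)$. Hence $(1-2\eps)\cost(L)\le(1+\eps)\cost(O)$, and $\frac{1+\eps}{1-2\eps}\le1+6\eps$. There are $O\big(\frac T\eps\log\frac{\cost([T])}{\min_sK_s}+1\big)$ iterations, and each solves $T^{O(k)}$ transportation problems.
\end{proof}

\paragraph{Conventions for Building Plans}
Every element has a \emph{home} swap, in which it is closed or opened. A path with exactly one endpoint in $A\cup B$ is run whole in the home of that endpoint. Cycles and paths with no such endpoint are run in one \emph{idle} swap, which closes and opens nothing. None of these overloads a period of $L\cap O$, whose load stays between its loads under $x$ and $x^*$.

For each link we choose a stop. The head is run in the home of the start, and the tail in the home of the end. If these two swaps coincide, we run the link whole, and it needs no capacity at its stop. Tails always fit. So the task is to find room for the heads, and we have three operations for this.
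\begin{itemize}
\item \emph{Keep} $a\in A$: leave it open in its home. Its paths still leave it, so its capacity is free there. In particular, its own links may stop at $a$. To \emph{retire} $a$ is to keep it and stop all its links at $a$.
\item \emph{Borrow} $b\in B$: open it in one more swap, where its whole capacity is free.
\item \emph{Relocate} tails ending at $b\in B$: run them in one extra swap that only opens $b$. This frees their amount at $b$ in the home of $b$.
\end{itemize}
Each operation adds the ordering cost of one element to the waste. The homes, the extra swaps and the idle swap number at most $3T$. A retired element that is given no other home belongs to the idle swap.

A \emph{cluster} is a set of elements with a common home. Some links will be told to stop at designated elements of their own cluster. If there is no room for them, we let the cluster \emph{fail}: we keep all its elements in $A$, and these links stop at their own starts. This is always valid, and it wastes at most the ordering cost of the cluster.

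\paragraph{Grouping Clusters and Blocks}
The next two theorems contain the main work.

\begin{theorem}[\bf Main Theorem for Clusters]\label{thm:cluster}
For every $\eta\in(0,1]$ and $F\ge1$ there is a constant $k$ with the following property. Suppose we are given $m$ clusters with disjoint spans and a set of \emph{live} links, each joining two different ones. Suppose the live links starting or ending in any one cluster have total amount at most $F$. Then we can partition the clusters into groups of at most $k$, give each group one home, and choose stops so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Live links of total amount at most $\eta m$ are \emph{dumped}, that is, left without a stop.
\item At most $\eta m$ \emph{payments} are made. A payment concerns one cluster $X$. It keeps $X\cap A$, or borrows $X\cap B$ in one swap, or relocates tails ending in $X\cap B$. No swap borrows from more than $k$ clusters.
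\item Ignore the heads of dumped links. In each swap, the live links then add to an open $b\in B$ at most the amount of live links ending at $b$, and they increase no other load. Unless $X\cap A$ is kept by a payment, no live link stops there in the home of $X$.
\end{enumerate}
\end{theorem}

We always treat a cluster that is kept by a payment as failed.

\begin{theorem}[\bf Main Theorem for Blocks]\label{thm:block}
For every $F\ge\gamma>0$ there is a constant $k$ with the following property. Let $[T]$ be partitioned into $m$ intervals, called \emph{blocks}. Let $\calL$ be a set of links, of which a total amount of at most $F$ starts or ends in any one block. Then we can dump links of total amount at most $m$, and partition the blocks into groups of at most $k$, so that the following holds.

Give each group a swap that is the home of all endpoints of $\calL$ in its blocks. Suppose that each block contains $\gamma$ units of free capacity in that swap. Then the remaining links have stops that use only this capacity and the capacity released by their own tails.
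\end{theorem}

We need two more facts. The first limits borrowing.

\begin{lemma}\label{lem:server}
Suppose heads of total amount $f$, starting in $n$ clusters, stop at \emph{servers} in one swap and respect their capacities. Suppose each server has capacity at least $\gamma$, has no other use in this swap, and lies outside the spans of the $n$ clusters. Then we can move the stops to servers closer to the starts so that at most $2n+f/\gamma$ servers are used.
\end{lemma}
\begin{proof}
Allow each head to use the servers between its start and its present stop. Among the fractional assignments that respect the capacities, take one that minimizes the total distance from starts to stops. Then no head passes a server that is not full. At most $f/\gamma$ servers are full. On each side of a cluster, its heads use at most one other server, namely the first that is not full.
\end{proof}

\begin{lemma}[Steinitz lemma \cite{GS80}]\label{lem:steinitz}
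Vectors in $\mathbb R^d$ that sum to zero and have $\ell_\infty$-norm at most $1$ can be ordered so that every prefix sum has $\ell_\infty$-norm at most $d$.
\end{lemma}

\paragraph{Organization}
Sections~\ref{sec:cap} and~\ref{sec:cost} prove Theorem~\ref{thm:plan} for comparable capacities and for comparable ordering costs. Both use Theorem~\ref{thm:cluster} as a black box. Section~\ref{sec:block} proves Theorem~\ref{thm:block}, and Appendix~\ref{sec:cluster} derives Theorem~\ref{thm:cluster} from it.

\section{Plans for Comparable Capacities}\label{sec:cap}

Scale the units so that $1\le C_s\le\rho$ for all $s$. Let $W:=K(A\cup B)$ and assume $\eps\le1/2$. We construct a plan of waste $O(\eps)W$, which suffices. Put
\[
M=\lceil1/\eps\rceil,\quad r=\lceil2\rho M\rceil,\quad M'=\lceil r\rho M/\eps\rceil,\quad F=\rho(M+2M'),\quad \Gamma=\lceil F/\eps\rceil .
\]

\paragraph{Clusters}
Go through $A$ in time order and put a \emph{fence} directly after every $M$-th element, with a random offset. The last element of $A$ before a fence and the first one after it are \emph{guards}. We keep them.

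Independently, go through $B$ and mark $r$ consecutive elements out of every $M'$, with a random offset. Each complete set of $r$ consecutive marked elements is a \emph{reserve}. Each element of a reserve gets a home of its own. We retire the elements of $A$ inside the span of a reserve.

An element is a guard with probability at most $2/M$. It lies in the span of a reserve with probability at most $r/M'$. Fences and reserves divide the other elements into clusters. A cluster has at most $M$ elements of $A$ and at most $2M'$ elements of $B$, so its links have total amount at most $F$.

Links inside a cluster are run whole. Consider a link from a cluster $X$ to an element outside $X$. On that side, $X$ is bounded by a reserve or by a fence.

In the first case, the link ends in the reserve or passes all of it. We borrow the reserve in the home of $X$. Links that end in the reserve stop at their ends, and the others use the remaining capacity. There is room, because the two adjacent clusters send at most $2\rho M\le r$ in total. So the expected waste of guards and reserves is $O(\eps)W$.

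In the second case, the link starts at or passes a guard in $X$, and we call it \emph{guarded}. To dump a guarded link, we stop it at this guard. The cluster fails if the amount dumped from it exceeds $1$. Hence the waste of these failures is at most
\begin{equation}\label{eq:dump}
\sum_{\text{dumped links}}(\text{amount})\cdot K(X\cap A),\qquad\text{where $X$ is the cluster of the start.}
\end{equation}
We dump all guarded links that end in a reserve. The elements of $A$ between two consecutive fences send at most $\rho M$. So these links contribute at most $\frac r{M'}\rho M\cdot K(A)\le\eps W$ to \eqref{eq:dump} in expectation. Fix offsets for which all the waste so far is $O(\eps)W$.

\paragraph{Bands}
Let $\theta_j:=\Gamma^{\Gamma j+u}$ for $j\in\mathbb Z$, where $u$ is uniform in $\{0,\dots,\Gamma-1\}$. A cluster $X$ is in \emph{band} $j$ if $\theta_j\le K(X)<\theta_{j+1}$. It is \emph{marginal} if also $K(X)\ge\theta_{j+1}/\Gamma$, which has probability $1/\Gamma$. Each remaining guarded link is handled by the first rule below that applies.
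\begin{enumerate}
\item \emph{It starts or ends in a marginal cluster.} Dump it. For some choice of $u$, these links contribute at most $2FW/\Gamma$ to \eqref{eq:dump}.

\item \emph{It goes to a higher band.} Dump it. The cluster of its end costs at least $\Gamma$ times as much as the cluster of its start. So these links contribute at most $FW/\Gamma$.

\item \emph{It stays in band $j$.} Make it live, and apply Theorem~\ref{thm:cluster} to all clusters of band $j$ with $\eta=\eps\Gamma^{-\Gamma}$. If the band has $m$ clusters, the payments and dumps waste at most $2\eta m\theta_{j+1}=2\eps m\theta_j$. This is at most $2\eps$ times the cost of the band.

\item \emph{It goes from band $j$ to a lower band.} Stop it at its end for now. For each group of band $j$, apply Lemma~\ref{lem:server}, taking as servers the elements of $B$ in non-marginal clusters of lower bands. A group of $n$ clusters then borrows at most $(2+F)n$ servers. Each costs less than $\theta_j/\Gamma$, so these links waste at most $(2+F)W/\Gamma$ in total.
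\end{enumerate}
Every link now has a stop with enough room, and the waste is $O(\eps)W$. Each swap involves a bounded number of clusters, reserves and servers. This proves Theorem~\ref{thm:plan} for comparable capacities.

\section{Plans for Comparable Ordering Costs}\label{sec:cost}

Now let $1\le K_s\le\rho$ for all $s$, and let $n:=|A\cup B|$. Fix an integer $R\ge40$ and put $R'=2R^2$ and $\Gamma=R^3$. We construct a valid plan with swaps of bounded size that uses $O(n/R)$ keep, borrow and relocate operations. Taking $R$ to be a large multiple of $\rho/\eps$ then proves Theorem~\ref{thm:plan}. We may assume $n\ge R$, since otherwise one swap suffices.

\subsection{Pieces and Clusters}

Let $\sigma(s)\le C_s$ be the total amount of the links at an element $s$. Each element with $\sigma(s)=0$ gets its own home, and we ignore it from now on. Let $\theta_j:=\Gamma^{\Gamma j+u}$, and let $\band(s)=j$ if $\theta_j\le\sigma(s)<\theta_{j+1}$. Call $s$ \emph{marginal} if $\theta_j/\Gamma^2\le\sigma(s)<\Gamma^2\theta_j$ for some $j$. Choose $u\in\{0,\dots,\Gamma-1\}$ so that at most $4n/\Gamma$ elements are marginal.

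For a link we write $a$ for its start, $b$ for its end and $f$ for its amount. Summing over all links gives
\begin{equation}\label{eq:sum}
\sum f/\sigma(a)+\sum f/\sigma(b)\le n .
\end{equation}
A non-marginal $a\in A$ is \emph{bad} if more than half of $\sigma(a)$ goes to lower bands. Such links have $\sigma(a)\ge\Gamma^2\sigma(b)$, so \eqref{eq:sum} shows that at most $2n/\Gamma^2$ elements are bad. Retire the marginal and the bad elements of $A$, and put all other elements in a list in time order.

Process the bands in increasing order. At stage $j$, look at the maximal sequences of consecutive list entries of band at most $j$. Each such sequence with at least $R$ entries is a \emph{run}. We remove it from the list and add it to \emph{piece} $j$. At the last stage, whatever remains is a run. The neighbors of a run in the list are its \emph{delimiters}; their bands exceed $j$. The elements of band exactly $j$ in piece $j$ are \emph{top}. Any $R$ consecutive elements of a run include a top element, since otherwise they would have been removed earlier.

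A run with fewer than $R^2$ elements is a cluster. A longer run is split into consecutive clusters with between $R^2$ and $R'$ elements. There are at most $2n/R$ clusters.

We define an \emph{outlet} on each side of a cluster $X$.
\begin{itemize}
\item If the run continues on that side, the outlet is the outermost top element of $X$. We retire the elements of $X\cap A$ beyond it. This retires at most $2R\cdot n/R^2$ elements in total.
\item Otherwise the outlet is the delimiter on that side, if there is one.
\end{itemize}
The first and last top elements of $X\cap A$ are the \emph{guards} of $X$. We keep all guards and all outlets in $A$. Let $Z_j$ be the set of all outlets of band greater than $j$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}[label=(\alph*)]
\item Let $b$ lie in a piece earlier than $j$, and let $z$ be the nearest entry of the stage-$j$ list on one side of $b$. Then $z$ is an outlet and $\band(z)>\band(b)$.
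\item An interval that is disjoint from $Z_j$ contains at most $2R'$ elements of pieces later than $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider the gap of the stage-$j$ list that contains $b$. Let $j^*$ be the last stage at which a run was removed from this gap. There was only one such run, since an entry separating two of them would have been removed later. So $z$ is a delimiter of this run, and $\band(z)>j^*\ge\band(b)$.

(b) Let $j'>j$ be the earliest piece that meets the interval, and take a run of that piece that meets it. The delimiters of this run lie in $Z_j$. So all elements of pieces $j'$ or later in the interval belong to the run. Every cluster with two neighbors in the run contains an outlet of band $j'$. Hence the interval meets at most two clusters of the run.
\end{proof}

\subsection{Choosing the Stops}

We process the pieces in increasing order. Earlier pieces will have taken some links of piece $j$ for \emph{splices}, defined below; we set those aside. Consider any other link whose start $a$ is a non-retired element of a cluster $X$ in piece $j$. If $b\notin X$, we say that the link \emph{exits} when the outlet of $X$ on the side of $b$ lies between $a$ and $b$, inclusive. There are six types.
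\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item $b\in X$. The link is run whole.
\item $b\notin X$ and the link does not exit. Then $b$ is in an earlier piece. The link stops at the last element $z$ of $X$ on the way to $b$. This $z$ is not retired, and Lemma~\ref{lem:structure}(a) applies to it.
\item The link exits, $a$ is not top, and the outlet is in $X$. It stops at the outlet.
\item The link exits, $a$ is top, and $b$ is in an earlier piece. It stops at the guard on that side.
\item The link exits, $a$ is top, and $b$ is in piece $j$. It is live. If it is dumped, it stops at the guard on that side.
\item The link exits, and either $a$ is top and $b$ is in a later piece, or $a$ is not top and the outlet is a delimiter.
\end{enumerate}

\paragraph{Room inside a Cluster}
Every cluster that contains a marginal element fails. This takes $O(R'n/\Gamma)$ operations. Let $X$ be any other cluster of piece $j$. Its \emph{cushions} are its guards and the non-retired outlets, of any cluster, that lie in $X$. All stops of types (L2)--(L4) are cushions. We provide room $c(z)$ at a cushion $z$ in the home of $X$. With $\theta=\theta_{\band(z)}$, we take
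\[
c(z)=\Gamma^2\theta/2\quad\text{for }z\in A,\qquad\qquad c(z)=\Gamma\theta\quad\text{for }z\in B.
\]
In both cases $\sigma(z)\ge\Gamma^2\theta$. A cushion $z\in A$ is kept, and we will see that splices take at most $\theta/2$ of its links. So it has the required room.

For a cushion $z\in B$, one of the following three classes of links into $z$ has amount at least $\sigma(z)/3$. We relocate an amount $\Gamma\theta$ of tails from that class.
\begin{itemize}
\item \emph{Links of type (L1).} Some $a\in X$ sends at least $\sigma(z)/(3R')\ge\Gamma\theta$ of them, so $\band(a)\ge\band(z)$. We keep $a$, make it a cushion, and stop the chosen links at $a$.
\item \emph{Live links.} We dump the chosen ones, and they are no longer live.
\item \emph{All other links.} These get stops in any case.
\end{itemize}
This takes at most two operations per outlet.

Now apply Theorem~\ref{thm:cluster} to the clusters of piece $j$. We measure amounts in units of $\theta_j$ and take $F=R'\Gamma^\Gamma$ and $\eta=1/\Gamma$. Over all pieces, the payments take $O(R'n/\Gamma)$ operations.

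Give a link that stops at a cushion $z$ the \emph{weight} $f/c(z)$. A cluster fails if the weights at its cushions sum to more than $1$; otherwise all these heads fit. We bound the total weight over all pieces.
\begin{itemize}
\item Links of types (L2) and (L4) have weight at most $f/(\Gamma\sigma(b))$, and links of type (L3) have weight at most $f/(\Gamma\sigma(a))$. By \eqref{eq:sum} these sum to at most $n/\Gamma$.
\item Making room at a cushion in $B$ adds weight at most $2/\Gamma$.
\item The links dumped by Theorem~\ref{thm:cluster} add at most $1/\Gamma$ per cluster on average.
\end{itemize}
So $O(n/\Gamma)$ clusters fail in this way, which takes $O(R'n/\Gamma)$ operations.

\paragraph{Links of Type (L6)}
The \emph{servers} for piece $j$ are the elements $s\in B$ of later pieces with $\sigma(s)\ge\theta_{j+1}/\Gamma$. They lie outside the spans of the clusters of piece $j$. A link from a top element to a server is \emph{direct}, and for now it stops at its end. Every other link of type (L6) is \emph{redirected} to an element $z\in Z_j$.
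\begin{itemize}
\item If $a$ is not top, then $z$ is the delimiter through which the link exits.
\item If $a$ is top, then $z$ is the last element of $Z_j$ on the way to $b$. It exists because the link passes a delimiter.
\end{itemize}
Links of the first kind come to $z$ from at most two clusters. By Lemma~\ref{lem:structure}(b), links of the second kind have at most $4R'$ different ends. So the amount that piece $j$ redirects to $z$ is at most $2R'\theta_j+4R'\theta_{j+1}/\Gamma\le5R'\theta_{j+1}/\Gamma$. Summed over all $j<\band(z)$, it is at most
\begin{equation}\label{eq:redirect}
10R'\theta_{\band(z)}/\Gamma\le\theta_{\band(z)}/2 .
\end{equation}

Suppose $z\in A$. Since $z$ is neither marginal nor bad, far more than \eqref{eq:redirect} of its links end in band $\band(z)$ or higher. These ends are servers. We \emph{splice} each link $\pi$ redirected to $z$ with an unused link $\pi'$ of this kind and of the same amount. The pair acts as one route from the start of $\pi$ to the end of $\pi'$, and for now it stops at that end.

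Such a route can also be stopped at any server $p$ between its endpoints. If $p$ is in the extent of $\pi$, we stop $\pi$ at $p$ and $\pi'$ at $z$. Otherwise $p$ is in the extent of $\pi'$. Then we stop $\pi$ at $z$ and $\pi'$ at $p$, and we run both heads in the home of the start of $\pi$. This is the only exception to our conventions. It is valid because $z$ is kept and the two heads cancel at $z$.

Suppose $z\in B$. Then $z$ is a server, and the redirected links stop there for now. Fix a group $g$ of piece $j$, and let $|g|$ be its number of elements. The direct links and spliced routes of $g$ bring at most $\sigma(s)$ to each server $s$. If they bring at most $\sigma(z)/2$ to $z$, then the redirected links fit too, by \eqref{eq:redirect}.

Otherwise we cancel the redirections from $g$ to $z$. Links of the first kind stop at their starts, and their at most two clusters fail. Links of the second kind stop at their ends, which we borrow. This takes at most $6R'$ operations. Each element of $A$ in piece $j$ has $\sigma<\theta_{j+1}/\Gamma^2$, so $g$ sends at most $|g|\theta_{j+1}/\Gamma^2$ in total. Hence there are at most $2|g|/\Gamma^2$ cancellations in $g$.

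The stops at servers now respect the capacities. By Lemma~\ref{lem:server}, the group $g$ needs to borrow at most two servers per cluster, plus $|g|/\Gamma$ more.

\paragraph{Conclusion}
Every link has a stop with enough room, and every swap has size bounded in terms of $R$. The number of operations is $O(n/R+R'n/\Gamma)=O(n/R)$. This completes the proof of Theorem~\ref{thm:plan}.

\section{Grouping Blocks by Passing On Free Capacity}\label{sec:block}

We now prove Theorem~\ref{thm:block}. Lengths and distances are measured in blocks. The length of a link is the number of blocks that its extent meets. The total amount of $\calL$ is at most $Fm$. We dump links in three steps, each time an amount of at most $m/3$.

\subsection{A Tree of Intervals}

Choose integers $\beta\ge4$ and $q\ge2$ with $(2/q+1/\beta)F\le1/3$, and put $\Lambda=\beta^q$. Pick $e\in[q]$ uniformly and let $n_j=\beta^e\Lambda^j$. Take a randomly shifted $\Lambda$-ary hierarchy whose \emph{nodes} at level $j\ge0$ are intervals of $n_j$ blocks. The top level is some $j\ge1$ with $n_j\ge\beta m$. Nodes of level $0$ are \emph{leaves}. We pad the line with dummy blocks, which have no links and have fictitious free capacity.

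Consider a link of length $\ell$. We dump it if $n_j/\beta<\ell\le4n_j$ for some $j$. This has probability at most $2/q$, since $[\ell/4,\beta\ell)$ contains at most two powers of $\beta$. Otherwise, let $j$ be the smallest level with $\ell\le n_j/\beta$. We also dump the link if its extent is not inside one node of level $j$, which has probability at most $1/\beta$. Fix a hierarchy for which at most $m/3$ is dumped.

Each remaining link lies in that node of level $j$, which we call its \emph{box}. If the box is not a leaf, then
\begin{equation}\label{eq:long}
\text{the link is more than four times as long as a child of its box.}
\end{equation}

\subsection{Cells}

We describe a recursive procedure on a non-leaf node $P$, and we call it on every top-level node. Let $\calL(P)$ be the set of links whose box is contained in $P$. For a node $C\subseteq P$, let $\out(C)$ be the amount of the links in $\calL(P)$ that start in $C$ and whose box strictly contains $C$. Let $\mathcal N(C)$ be the set of blocks of $P$ within distance $\Lambda|C|$ of $C$.

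We partition $P$ into nodes called \emph{cells}. We start from $\{P\}$. As long as possible, we replace a non-leaf cell $C$ by its children if both of the following hold:
\begin{enumerate}[label=(\roman*)]
\item $\out(C)\le\gamma|C|/(8\Lambda^2)$;
\item $C$ does not meet $\mathcal N(C')$ for any longer cell $C'$.
\end{enumerate}
The node $P$ itself is split, because $\out(P)=0$. Rule (ii) maintains the invariant that
\begin{equation}\label{eq:balance}
\text{every cell that meets $\mathcal N(C)$, for a cell $C$, has length at least $|C|/\Lambda$.}
\end{equation}
So adjacent cells differ in length by a factor of at most $\Lambda$, and $\mathcal N(C)$ meets at most $3\Lambda^2$ cells.

A link of $\calL(P)$ is \emph{settled at $P$} if its box is not contained in a final cell. We recurse on all non-leaf cells. Each link is settled in at most one call.

\begin{lemma}\label{lem:progress}
The total length of the non-leaf cells of $P$ is at most $40\Lambda^3/\gamma$ times the amount of the links settled at $P$.
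\end{lemma}
\begin{proof}
Call a non-leaf cell \emph{heavy} if it violates (i). Every other non-leaf cell violates (ii), so it meets $\mathcal N(C')$ for a cell $C'$ that is at least $\Lambda$ times longer. Repeating this step leads to a heavy cell $H$. The first cell lies within distance $(\Lambda+1)|H|(1+1/\Lambda+\cdots)\le2\Lambda|H|$ of $H$. So the total length is at most
\[
5\Lambda\sum_{H\text{ heavy}}|H|\le\frac{40\Lambda^3}{\gamma}\sum_{H\text{ heavy}}\out(H).
\]
The links counted in the last sum are settled at $P$.
\end{proof}

By the lemma, the non-leaf cells at all depths of the recursion have total length at most $40\Lambda^3Fm/\gamma$. Their total length at one depth does not increase with the depth. So at depth $\Delta:=\lceil120\Lambda^3F^2/\gamma\rceil$ it is at most $m/(3F)$. We stop the recursion there and dump all links whose box is contained in one of these cells. This dumps at most $m/3$.

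Let $J=\lceil9\Lambda^2F\rceil$. In each call, divide the cells of $P$ into \emph{rows} of $J$ consecutive cells, with a random offset; the first and last rows may be shorter. Dump a settled link that starts in a cell $C$ unless $\mathcal N(C)$ lies in one row. This has probability at most $3\Lambda^2/J$. So the offsets can be chosen to dump at most $m/3$ over all calls.

\subsection{Anchors}

Let $\pi$ be a remaining link settled at $P$. Let $C$ be the cell of its start, and let $\hat C\subseteq\mathcal N(C)$ be the parent of $C$. We choose an \emph{anchor} for $\pi$. This is a cell $D$ in the row of $C$, all of whose periods lie in the extent of $\pi$.

If the box of $\pi$ strictly contains $\hat C$, we call $\pi$ \emph{far}. By \eqref{eq:long} it is longer than $4\Lambda|C|$. So its extent contains a cell adjacent to $C$, which we take as the anchor. Since $\hat C$ was split,
\[
\out(\hat C)\le\frac{\gamma|C|}{8\Lambda}\le\frac{\gamma|D|}8 .
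\]
A cell has at most two neighbors. Hence the far links anchored at $D$ have amount at most $\gamma|D|/4$.

If the box of $\pi$ is $\hat C$, we call $\pi$ \emph{near}. Both of its ends are then in the row of $C$. By \eqref{eq:long} its extent contains a child of $\hat C$. This child is a union of cells, and we take one of them as the anchor. By \eqref{eq:balance}, $|\hat C|\le\Lambda^2|D|$. So the near links anchored at $D$ have amount at most $F\Lambda^2|D|$.

Sort the near links anchored at $D$ by decreasing $\lambda(\pi)$. Divide them, in this order, into $Q:=\lceil4F\Lambda^2/\gamma\rceil$ \emph{layers}, each of amount at most $\gamma|D|/4$. Some layers may be empty.

\subsection{Teams}

\begin{lemma}\label{lem:teams}
Let $P$ be a top-level node or a cell. Its blocks can be partitioned into \emph{teams} of bounded size, and each team can be given a \emph{stock} of at least $0$, so that the stocks sum to $\gamma|P|$ and the following holds.

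Whenever each team lies within one swap, the links of $\calL(P)$ that were not dumped have stops as required in Theorem~\ref{thm:block}. These stops use only the free capacity of blocks of $P$ and the capacity released by these links. Afterwards, each team still owns free capacity equal to its stock, in its swap and at periods of $P$.
\end{lemma}

\begin{proof}
We use induction from depth $\Delta$ upwards. The bound on the team size will depend only on the depth and on the constants above.

Suppose $P$ is a leaf or a cell of depth $\Delta$. The teams are the leaves in $P$, and each has stock $\gamma$ times its length. Every remaining link of $\calL(P)$ lies in one leaf and is run whole.

Otherwise, apply the induction hypothesis to the cells of $P$. We merge the resulting teams separately in each row. For a team $\tau$ and a cell $D$ of the row, we define the following numbers.
\begin{itemize}
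\item $\mathsf{st}_D(\tau)$ is the stock of $\tau$ if $\tau\subseteq D$, and $0$ otherwise.
\item $\mathsf{far}_D(\tau)$ is the amount of the far links anchored at $D$ that start in $\tau$.
\item $\mathsf{hd}_{D,i}(\tau)$ and $\mathsf{tl}_{D,i}(\tau)$ are the amounts of the links in layer $i$ of $D$ that start and end in $\tau$, respectively.
\end{itemize}
For $i\in[Q]$, put
\[
\phi_{D,i}(\tau):=\mathsf{st}_D(\tau)-\mathsf{far}_D(\tau)-\sum_{i'\le i}\mathsf{hd}_{D,i'}(\tau)+\sum_{i'<i}\mathsf{tl}_{D,i'}(\tau).
\]
Sum this over the teams of the row. The layers $i'<i$ cancel, so the sum is at least
\[
\gamma|D|-\gamma|D|/4-\gamma|D|/4=\gamma|D|/2.
\]
The row has at most $J\Lambda^J|D|$ blocks, hence at most that many teams. So the average of $\phi_{D,i}$ is at least $\mu:=\gamma/(2J\Lambda^J)$.

The stock of a team will always equal $\gamma|\tau|$, plus the amount of some links ending in $\tau$, minus the amount of some links starting in $\tau$. Hence $|\phi_{D,i}(\tau)|\le\nu$, for a constant $\nu$ that depends on the current bound on the team size.

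Each team thus defines a vector $\phi(\tau)$ of dimension at most $JQ$. Apply Lemma~\ref{lem:steinitz} to these vectors minus their average. In the resulting order, any $w$ consecutive teams have sum at least $w\mu-4JQ\nu$ in every coordinate. Put $w_0=\lceil4JQ\nu/\mu\rceil$. Merge consecutive teams in batches of between $w_0$ and $2w_0$, or merge all of them if there are fewer than $w_0$. Extend the numbers above additively. Every new team $\tau$ then has bounded size and satisfies
\begin{equation}\label{eq:phi}
\phi_{D,i}(\tau)\ge0\qquad\text{for all $D$ and $i$}.
\end{equation}

It remains to choose the stops. Fix a cell $D$. Each new team $\tau$ opens an \emph{account} for $D$, which initially holds the $\mathsf{st}_D(\tau)$ units of free capacity that it owns in $D$. We serve the far links anchored at $D$ first, and then the layers $1,\dots,Q$ in order.

To serve a link from team $\tau$ to team $\tau'$, withdraw its amount from the account of $\tau$. We split the link if necessary, so suppose that the withdrawn capacity is at one period $p$.
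\begin{itemize}
\item If $\tau$ and $\tau'$ are in different swaps, stop the link at $p$. Its tail releases the same amount at a period of $[\lambda(\pi),p]$, in the swap of $\tau'$. That period is open there: it is in $L\cap O$, or it is the end of the link, or it is the start, which can be closed only in the swap of $\tau$. We give the released capacity to $\tau'$.
\item If they are in the same swap, run the link whole and give the unused capacity at $p$ to $\tau'$.
\end{itemize}
For a near link, this capacity enters the account of $\tau'$ once the current layer is finished. For a far link, $\tau'$ puts it aside.

By \eqref{eq:phi}, no account is overdrawn. We must also check that $p$ is in the extent of the link $\pi$ being served. If $p$ is a period of $D$, this holds by the choice of the anchor. Otherwise $p$ was released by a link $\pi'$ of an earlier layer. Then $p\ge\lambda(\pi')\ge\lambda(\pi)$. Moreover, a release never moves capacity to the right, so $p$ is at most the last period of $D$. Hence $p$ is in the extent of $\pi$.

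The new stock of a team is what it has in its accounts or has put aside. This amount does not depend on which teams share a swap. Each link returns exactly what it withdraws, so the stocks still sum to $\gamma|P|$. All of this capacity is at periods of $P$.
\end{proof}

We take the teams of the top-level nodes as the groups and discard the dummy blocks. An anchor lies within the extent of a link, so it contains no dummy block. Therefore no fictitious capacity is ever used. This proves Theorem~\ref{thm:block}.

\appendix
\section{Reduction of Clusters to Blocks}\label{sec:cluster}

We derive Theorem~\ref{thm:cluster} from Theorem~\ref{thm:block}. The task is to create the initial free capacity. Put
\[
\delta=\eta/8,\qquad w=\lceil8F/\eta\rceil,\qquad\kappa=\lceil4F/\delta\rceil,\qquad\gamma=\frac{\delta}{4(\kappa+1)}.
\]

\paragraph{Forming Blocks}
As long as some cluster receives a positive amount less than $\delta$ of live links, or sends such an amount, dump these links. This dumps at most $2\delta m=\eta m/4$. From now on, ``sends'' and ``receives'' refer to the live links that remain after this step. A cluster that neither sends nor receives is a group by itself.

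If fewer than $w$ other clusters remain, they form one group, their links are run whole, and we are done. Otherwise, partition $[T]$ into blocks that each contain between $w$ and $2w$ of these clusters. The number of blocks is $m'\le m/w\le\eta m/(8F)$.

\paragraph{Creating Free Capacity}
Suppose a cluster $Y$ receives links. To \emph{empty} $Y$, we dump these links and relocate their tails. This makes one payment and dumps at most $F$. It frees a total of at least $\delta$ at $Y\cap B$, in the home of $Y$ and in any swap that borrows $Y\cap B$. At each element, the freed amount is the amount that this element received.

Pick one cluster $X$ in each block. If $X$ receives links, empty it. Then $\gamma$ units of the freed capacity serve as the free capacity of the block.

Otherwise $X$ sends at least $\delta$, so it sends at least $\delta/2$ to one side. Order these links by the distance of their ends. Call the first $\delta/4$ of them \emph{short} and the next $\delta/4$ \emph{long}. Assign $X$ fractionally to the clusters in which its short links end, in proportion to their amounts. Over all such $X$, each cluster gets a total weight of at most $4F/\delta$. By the integrality of bipartite flows, each such $X$ can choose one cluster $Y$ in which a short link of $X$ ends, so that no cluster is chosen more than $\kappa$ times.

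Empty $Y$, borrow $Y\cap B$ in the home of $X$, and keep $X\cap A$. Every long link of $X$ ends in $Y$ or passes all of $Y$. Select an amount $\gamma$ of these links. They are exempt from dumping, although their tails are relocated if they end in an emptied cluster. Selected links that end in $Y$ stop at their own ends. The others stop in the remaining freed capacity of $Y$. There is room, since $Y$ is asked for at most $(\kappa+1)\gamma\le\delta$ in total. The selected links leave $\gamma$ units of free capacity at $X\cap A$ in the home of $X$. This is the free capacity of the block.

\paragraph{Grouping}
So far we have made at most $3m'\le\eta m$ payments, and emptying has dumped at most $Fm'\le\eta m/8$. Apply Theorem~\ref{thm:block}, with parameters $2wF$ and $\gamma$, to the live links that are neither dumped nor selected. It dumps at most $m'\le\eta m/8$ more, which gives (a).

Each group of blocks contains a bounded number of clusters, and it borrows from at most one cluster per block. This gives (b).

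Every stop uses capacity that was freed in an emptied cluster, left in a kept cluster by its selected links, or released by a tail in the same swap. The tail of a cut link is never run in the home of its start, so it releases nothing at an element of $A$ in the home of that element. This gives (c) and completes the proof of Theorem~\ref{thm:cluster}.

\end{document}
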